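\documentclass[a4paper,10pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\End}{\mathrm{End}}

\begin{document}

\begin{center}
{\huge{On the classification of consistent pair-triple equations with any number of components}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip8mm
\noindent {\bf Abstract.}
Atkinson proved that a six-point equation with octahedral symmetry is consistent on every domain associated with a T-shaped Coxeter graph once it has two local properties, and that the scalar multi-ratio equation has both.
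The converse problem is treated here, for variables in a complex algebraic variety of any dimension.
One of the two properties, consistency on the rectified four-simplex, forces the equation to have the scalar multi-ratio equation as a quotient.
In the absence of continuous gauge symmetry, it forces the equation to be the multi-ratio equation over a commutative algebra, and the second property is then automatic.
For one and two components no assumption on gauge symmetry is needed: exactly one and exactly four equations, respectively, are consistent on all of the domains.

\section{Introduction}\label{INTRO}
The discrete Schwarzian KP equation \cite{DN,KS}, or six-point multi-ratio equation,
\begin{equation}
\frac{(x_1-\bar{x}_2)(x_2-\bar{x}_3)(x_3-\bar{x}_1)}{(x_1-\bar{x}_3)(x_3-\bar{x}_2)(x_2-\bar{x}_1)}=1,\label{skp}
\end{equation}
is unchanged by the 48 permutations that respect the three pairs $\{x_i,\bar{x}_i\}$, and can be solved rationally for each variable.
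Atkinson \cite{A1} calls an equation with these features a pair-triple equation, and imposes it on the octahedra of the figure $k_{ij}$, which belongs to the T-shaped Coxeter graph with arms of lengths $i,j,k$.
His main theorem reduces consistency on all of these domains to the cases $(i,j,k)=(2,1,0)$ and $(1,1,1)$.
Equation (\ref{skp}) passes both tests, and so places KP, KdV and elliptic Painlev\'e dynamics in a single system.
A geometric account of that system is given in \cite{A2}.

Which other equations do the same is not decided in \cite{A1}, where a non-commutative generalisation is raised as a possibility.
For scalar variables on the $A_N$ lattice, Adler, Bobenko and Suris \cite{ABS} classified the consistent equations of octahedron type without any symmetry assumption, up to point transformations that may vary from site to site.
With several components there are examples, notably the matrix and quaternionic forms of (\ref{skp}) \cite{BK,SK}, but no classification appears to be available.
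These examples keep only 24 of the symmetries \cite{SK}, whereas for $k\ge1$ the Coxeter group induces all 48 on each octahedron.

In this paper the variables take values in an irreducible complex variety of any dimension $n$, and nothing is assumed about the degree or the form of the pair-triple equation.
The following are deduced from the $(2,1,0)$-consistency alone.
\begin{enumerate}
\item Some non-constant rational function of the variable satisfies (\ref{skp}) (Theorem \ref{quotient}).
\item Either the equation has a continuous gauge symmetry, of the kind familiar from Hirota's equation \cite{Hirota}, or it is equivalent to (\ref{skp}) with values in an $n$-dimensional commutative algebra (Theorem \ref{main}). In the second case it is consistent on every domain, so the $(1,1,1)$ hypothesis of Atkinson's theorem can be dropped.
\item For $n=1$ the equation is (\ref{skp}), and for $n=2$ it belongs to an explicit list, exactly four members of which are consistent on every domain (Corollary \ref{scalar} and Theorem \ref{two}).
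\end{enumerate}
It follows that no rational modification of the matrix or quaternionic equation which keeps its invariance under $x\mapsto axb+c$ is a consistent pair-triple equation (Corollary \ref{nogo}).
The equations with gauge symmetry and $n\ge3$ are not listed here.

The method is to recover a plane from the equation.
Equation (\ref{skp}) relates the slopes of the six lines joining four points (cf.\ \cite{KingS}), and slope is the two-point invariant of the group of dilations and translations.
That a relation between the six values of a two-point function leads to a group of motions is an idea from the theory of Kulakov and Mikhailichenko \cite{Mik}.
The recovery of a coordinate ring from dilations has its model in the classical treatment of Desarguesian planes \cite{Artin}.
The main new step is Lemma \ref{hessian}, in which the octahedral symmetry is used to show that the plane has lines.

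The paper is arranged as follows.
Section \ref{DEF} specifies the class of equations.
The group of motions is constructed in Section \ref{GROUP}, and the lines, together with an associative algebra, in Section \ref{LINES}.
Section \ref{CLASS} contains the results for general $n$, and Section \ref{TWO} the two-component list.

\section{Definition of the class of equations}\label{DEF}
Varieties are complex, and are replaced by smooth dense open subsets when convenient.
{\it General} means outside a proper closed subset.
\begin{definition}\label{pte}
Let $X$ be an irreducible variety of dimension $n\ge1$.
An $n$-component pair-triple equation is an irreducible subvariety $R\subset X^6$ which is invariant under the 48 permutations respecting the three pairs, and which projects birationally onto any five of the factors.
A dominant rational map $X\dashrightarrow \tilde X$ which, applied to each variable, takes $R$ into $\tilde R$, presents $\tilde R$ as a quotient of $R$.
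If the map is birational, the equations are equivalent.
\end{definition}
Label the variables $x_{ab}=x_{ba}$ by the edges of a tetrahedron, with opposite edges forming the pairs.
The equation on $\{1,2,3,4\}$ can then be written as
\begin{equation}
x_{34}=F\big(x_{12};(x_{13},x_{23}),(x_{14},x_{24})\big),
\end{equation}
where $F$ is rational, $F(u;a,b)=F(u;b,a)$ and $F(F(u;a,b);a,b)=u$.
When four of the variables have fixed general values, the other two are birational functions of each other.
\begin{definition}\label{cons}
The equation is $(2,1,0)$-consistent if, for general $x_{12}$ and $x_{1a},x_{2a}$, $a\in\{3,4,5\}$, imposing it on the three sets $\{1,2,a,b\}$ implies that it holds on $\{1,3,4,5\}$ and $\{2,3,4,5\}$.
It is $(1,1,1)$-consistent if, for four pairs $\{x_i,\bar x_i\}$, $i\in\{0,1,2,3\}$, with $x_0,x_1,x_2,\bar x_2,x_3,\bar x_3$ general, imposing it on the pairs numbered $0,2,3$ and $1,2,3$ implies that it holds on those numbered $0,1,2$ and $0,1,3$.
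It is fully consistent if it has both properties.
\end{definition}
Theorem 3.4 of \cite{A1} states that these two properties imply consistency of the canonical initial-value-problem on every domain $k_{ij}$.
Its proof uses only the symmetry and the rational solvability, so it applies unchanged to Definition \ref{pte}.
Conversely, every domain with $ij\ge2$ contains the $(2,1,0)$ arrangement, with the seven initial values among its own.
The $(2,1,0)$-consistency is therefore necessary on each such domain.
\begin{definition}\label{gauge}
A gauge field is a rational vector field $s$ on $X$ such that the vector field on $X^6$ which acts by $s$ on one variable of each pair, and fixes the other three, is tangent to $R$.
The equation is gauge-free if its only gauge field is zero.
\end{definition}
The basic examples come from algebras, which are always finite-dimensional, associative and unital over $\C$.
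For an algebra $A$, call $\xi^{-1}\eta$ the {\it slope} of $(\xi,\eta)\in A^2$.
Let $R_A\subset A^6$ be the closure of the set of sextuples $x_{ab}=\mathrm{slope}(p_a-p_b)$ with $p_1,\ldots,p_4\in A^2$.
\begin{lemma}\label{RA}
The variety $R_A$ has the 48 symmetries if and only if $A$ is commutative.
It is then equation (\ref{skp}) with values in $A$, and is fully consistent.
\end{lemma}
\begin{proof}
Take $p_4=0$ and $p_a=(\xi_a,\xi_ax_a)$, and write $\bar x_3=x_{12}$, $\bar x_1=x_{23}$, $\bar x_2=x_{31}$.
The definition of $\bar x_3$ reads $\xi_1(x_1-\bar x_3)=\xi_2(x_2-\bar x_3)$, and cyclically.
On the open set where variables from different pairs have invertible differences, these relations can be solved for invertible $\xi_a$ exactly when
\begin{equation}\label{nc}
(x_1-\bar x_3)(x_2-\bar x_3)^{-1}(x_2-\bar x_1)(x_3-\bar x_1)^{-1}(x_3-\bar x_2)(x_1-\bar x_2)^{-1}=1.
\end{equation}
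The differences such as $\xi_1-\xi_2=\xi_1(x_2-x_1)(x_2-\bar x_3)^{-1}$ are then invertible too, so (\ref{nc}) defines $R_A$ on that set.
Put $x_2=1$, $\bar x_2=0$, and substitute $z=x(1-x)^{-1}$ for the other variables.
Equation (\ref{nc}) becomes $\bar z_3=z_1z_3^{-1}\bar z_1$, which is symmetric in $z_1,\bar z_1$ only if $A$ is commutative.
If $A$ is commutative, then (\ref{nc}) is (\ref{skp}).
A non-zero complex polynomial takes invertible values at general arguments in $A$, so the rational identities that express the symmetry and consistency of (\ref{skp}) \cite{A1} persist.
\end{proof}
Besides standard facts on linear algebraic groups \cite{Borel}, the following theorems will be used.
By Weil \cite{Weil}, an irreducible variety with an associative rational law $*$, for which $(a,b)\mapsto(a,a*b)$ and $(a,b)\mapsto(a*b,b)$ are birational, is birationally isomorphic to a connected algebraic group.
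Also by Weil, a rational action of an algebraic group is regular on some birational model.
By Rosenlicht \cite{Ros}, a regular action has a geometric quotient on some dense invariant open set.

From here until the end of the proof of Theorem \ref{main}, $R$ denotes a $(2,1,0)$-consistent pair-triple equation.

\section{The group of motions}\label{GROUP}
The partial derivatives of a two-point function are written $\partial_1,\partial_2$, and $\xi p$ is the velocity given to a point $p$ by a Lie algebra element $\xi$.
\begin{prop}\label{plane}
There are a variety $Y$ of dimension $2n$, a connected linear algebraic group $G$ of dimension $3n$ acting faithfully and transitively on it, and a symmetric $G$-invariant dominant rational map $x:Y\times Y\dashrightarrow X$, with the following properties.

(i) For general $(p,q)$, the map $\gamma_{pq}:r\mapsto(x(p,r),x(q,r))$ is birational from $Y$ to $X^2$, and
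\begin{equation}\label{four}
x(r,r')=F\big(x(p,q);\gamma_{pq}(r),\gamma_{pq}(r')\big).
\end{equation}

(ii) On a dense open set $\Omega\subset Y\times Y$, the group $G$ acts freely and its orbits are the fibres of $x$.

(iii) The stabilisers $H_p$ are connected. For general $p,q,r$, their Lie algebras satisfy $\ker\partial_2x(p,q)=\fh_pq$ and $\fg=\fh_p\oplus\fh_q\oplus\fh_r$.

(iv) Every birational map of $Y$ that preserves $x$ lies in $G$, and every rational vector field that preserves $x$ lies in $\fg$.
The data $(G,Y,x)$ and the equation determine each other.
\end{prop}
\begin{proof}
Fix a general $u_0\in X$, and put $Y=X^2$ and $x(p,q)=F(u_0;p,q)$.
Regard $p=(p^1,p^2)$ as the values on the edges that join $p$ to two reference points $1,2$.
The equation holds on $\{1,2,p,q\}$ by definition, and therefore on $\{1,p,q,r\}$ by consistency.
The map $r\mapsto(r^1,x(p,r))$ is birational, and for given $x(p,r)$ the equation on $\{1,p,q,r\}$ makes $x(q,r)$ a birational function of $r^1$.
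So $\gamma_{pq}$ is birational.
Now apply the consistency to the five points $1,p,q,r,r'$, with $1,p$ as the distinguished ones.
The seven initial values are general, and the conclusion is (\ref{four}).

The map $(p,q)\mapsto(p,q^1,x(p,q))$ is birational.
Hence a general fibre $\Gamma$ of $x$ is irreducible of dimension $3n$, and dominates both factors $Y$.
Fix a general pair $\varepsilon_0\in\Gamma$, and for general $\varepsilon\in\Gamma$ put $g_\varepsilon=\gamma_\varepsilon^{-1}\gamma_{\varepsilon_0}$.
By (\ref{four}), $g_\varepsilon$ preserves $x$.
So it acts birationally on $\Gamma$, and $\gamma_{g_\varepsilon\varepsilon'}\,g_\varepsilon=\gamma_{\varepsilon'}$.
This gives
\begin{equation*}
g_\varepsilon g_{\varepsilon'}=g_{\varepsilon*\varepsilon'},\qquad \varepsilon*\varepsilon':=g_\varepsilon\varepsilon'.
\end{equation*}
By (i), the function $x(p,\cdot)$ determines $p$, so $\varepsilon\mapsto g_\varepsilon$ is generically injective.
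The law $*$ is therefore associative and generically cancellative on both sides.
Weil's theorems give a connected group $G$, birational to $\Gamma$, which acts faithfully and regularly on a model of $Y$.

A map that preserves $x$ and fixes a general pair $(p,q)$ preserves $\gamma_{pq}$, so it is the identity.
The orbits of general pairs thus have dimension $3n$, and are dense in the fibres of $x$.
This proves (ii).
It also shows that $G$ has a dense orbit in $Y$, by which $Y$ is replaced.

On $\Omega$ the fibres of $x(p,\cdot)$ are free $H_p$-orbits, and the general one is irreducible by (i).
So $H_p$ is connected, of dimension $n$, and $\ker\partial_2x(p,q)=\fh_pq$.
By (i), $T_rY=\fh_pr\oplus\fh_qr$, which gives the rest of (iii).
The stabilisers of a faithful action are linear, and here they generate $G$, so $G$ is linear.

A birational map that preserves $x$ can be corrected by an element of $G$ so as to fix a general pair, and is then the identity.
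The same argument applies to vector fields.
Finally, (i) identifies any such $(Y,x)$ with $(X^2,F(u;\cdot,\cdot))$ for general $u$, and shows that $R$ is the closure of the set of sextuples $x(p_a,p_b)$.
\end{proof}

\section{Gauge symmetry and lines}\label{LINES}
Let $S$ be the identity component of the group of automorphisms of $Y$ that commute with $G$, that is, of $N_G(H_p)/H_p$.
Its Lie algebra $\fs$ consists of the $G$-invariant vector fields, and is identified with the space of $H_p$-fixed vectors in $T_pY$.
Put $d=\dim S$.

For a pair $\{v,\bar v\}$ in a general solution of the equation, let $M:T_vX\to T_{\bar v}X$ be the derivative of $\bar v$ with respect to $v$, the other four variables being fixed.
\begin{lemma}\label{S}
The group $S$ is commutative, and acts faithfully on $X$ by
$x(sp,q)=x(p,sq)=s\cdot x(p,q)$.
This identifies $\fs$ with the space of gauge fields.
Evaluation $\fs\to T_vX$ is injective for general $v$, and $d<n$.
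\end{lemma}
\begin{proof}
The map $x(sp,q)$ is $G$-invariant, so it is a function $s\cdot x(p,q)$ of $x(p,q)$.
By symmetry it equals $x(p,sq)$.
The action is faithful because $x(p,\cdot)$ determines $p$, and evaluating $x(sp,s'q)$ in two ways shows that $S$ is commutative.

Moving one point of a quadruple changes one variable of each pair, so the elements of $\fs$ give gauge fields.
Conversely, for a gauge field $s$, pull back $(s,s)$ by $\gamma_{pq}$ to a vector field $\hat s$ on $Y$.
Tangency to $R$ gives $\partial_1x(r,r')\hat s(r)=s(x(r,r'))$ for general $r,r'$.
This condition determines $\hat s$ and is $G$-invariant, so $\hat s\in\fs$.

Subtracting two instances of Definition \ref{gauge} which differ in one pair gives
\begin{equation}\label{Ms}
Ms(v)=-s(\bar v),\qquad s\in\fs.
\end{equation}
For general $v$, an element of $\fs$ that vanishes at $v$ therefore vanishes at general $\bar v$, and is zero.
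In particular $d\le n$.

Suppose that $d=n$.
Then $X$ can be identified with $S$.
By the gauge symmetry, the equation has the form $x_3\bar x_3=(x_1\bar x_1)*(x_2\bar x_2)$, for a rational law with
\begin{equation*}
a*b=b*a,\qquad a*(a*b)=b,\qquad (sa)*(sb)=s(a*b).
\end{equation*}
With $u_a=x_{2a}/x_{1a}$, the three imposed equations of Definition \ref{cons} become $x_{12}x_{ab}=x_{1a}x_{1b}(u_a*u_b)$.
The equation on $\{1,3,4,5\}$ becomes $u_3*u_4=(u_3*u_5)*(u_5*u_4)$.
On putting $u_3=a*u_5$, this is the associative law.
Weil's theorem then gives a connected complex algebraic group of positive dimension in which $a^2=1$ for all $a$, which is impossible.
\end{proof}
Put $m=n-d\ge1$.
Choose the model $X$ so that $S$ acts regularly, with a smooth geometric quotient $X\to X'$ of dimension $m$.
Write $x'(p,q)$ for the image of $x(p,q)$ in $X'$.
The set $\Omega$ is from now on taken to be symmetric, stable under $G\times S\times S$, and small enough that the statements made for general pairs hold throughout it.

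For $(p,q)\in\Omega$ and $v=x(p,q)$, define
\begin{equation}
\kappa_{pq}:\fg\to T_vX,\qquad \kappa_{pq}(\xi)=\partial_1x(p,q)(\xi p)=-\partial_2x(p,q)(\xi q).
\end{equation}
This map is onto, its kernel is $\fh_p\oplus\fh_q$, and $\kappa_{qp}=-\kappa_{pq}$.
For $s\in\fs$, the vector $(s(p),-s(q))$ is tangent to the fibre of $x$, so it is the velocity of $(p,q)$ under a unique element $c_{pq}(s)\in\fg$.
These elements form a space $\fc_{pq}$ of dimension $d$, and $\fh_p\oplus\fc_{pq}$ is the normaliser of $\fh_p$.
Put
\begin{equation}
\fp_{pq}=\fh_p\oplus\fc_{pq}\oplus\fh_q=\kappa_{pq}^{-1}\big(\fs(v)\big).
\end{equation}
This subspace has codimension $m$ in $\fg$.
\begin{lemma}\label{hessian}
The subspace $\fp_{pq}$ is a subalgebra.
\end{lemma}
\begin{proof}
Both $\fh_p\oplus\fc_{pq}$ and $\fc_{pq}\oplus\fh_q$ are subalgebras.
It remains to show that $w=\kappa_{pq}([\xi,\eta])$ lies in $\fs(v)$ for $\xi\in\fh_q$, $\eta\in\fh_p$.
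Put $p(t)=e^{t\xi}p$ and $q(t')=e^{t'\eta}q$.
The function $x(p(t),q(t'))$ equals $v$ when $tt'=0$, and in local coordinates
\begin{equation}\label{mixed}
x(p(t),q(t'))=x\big(p,e^{-t\xi}e^{t'\eta}e^{t\xi}q\big)=v+tt'w+\cdots.
\end{equation}
Keep $p,q,\xi,\eta$ fixed.
Two further general points $r,r'$ parameterise the solutions of the equation with the given value $v$, and $\bar v=x(r,r')$.

The first step is to show that $Mw$ is a function of $\bar v$ alone.
Let $a(t)=\gamma_{rr'}(p(t))$ and $b(t')=\gamma_{rr'}(q(t'))$.
Then $\bar v=F(x(p(t),q(t'));a(t),b(t'))$, so by (\ref{mixed})
\begin{equation}\label{mixed2}
F(v;a(t),b(t'))=\bar v-tt'Mw+\cdots,
\end{equation}
and the left side equals $\bar v$ when $tt'=0$.

Exchanging $v$ and $\bar v$ gives another general solution, which is realised by another quadruple.
Choose a pair $(\bar p,\bar q)\in\Omega$ with $x(\bar p,\bar q)=\bar v$, depending only on $\bar v$.
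Let $\bar r,\bar r'$ be the images of $r,r'$ under $\gamma_{\bar p\bar q}^{-1}\gamma_{pq}$, so that $x(\bar r,\bar r')=v$.
The curves $\bar p(t)=\gamma_{\bar r\bar r'}^{-1}a(t)$ and $\bar q(t')=\gamma_{\bar r\bar r'}^{-1}b(t')$ start at $\bar p$ and $\bar q$, and (\ref{mixed2}) is the function $x(\bar p(t),\bar q(t'))$.
Its mixed derivative, $-Mw$, depends only on the initial velocities of these curves.
The first velocity is determined by
\begin{equation*}
x(\bar p(t),\bar q)=\bar v,\qquad x(\bar p(t),\bar r)=x(p(t),r),
\end{equation*}
and the second similarly.
The point $r'$ does not otherwise appear.
Hence $Mw$ is a function of $\bar v$, $y=x(p,r)$ and $z=x(q,r)$ only.

The variables $y,z$ belong to different pairs.
By symmetry, $M$ is unchanged when $y$ is exchanged with its partner $\bar y$.
Since $\bar v,y,\bar y,z$ are independent, $Mw$ does not depend on $y$.
Likewise it does not depend on $z$.
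So $Mw=s(\bar v)$ for a rational vector field $s$ on $X$.

The second step is to show that $s\in\fs$.
Take a curve $q_t$ through $q$ along which $x(p,q_t)$ has initial velocity $w$.
Let $f(r)$ be the initial velocity of $\gamma_{pq_t}^{-1}\gamma_{pq}(r)$.
This is a rational vector field on $Y$, and its definition and (\ref{four}) give
\begin{equation}\label{f}
\partial_2x(p,r')f(r')=0,\qquad \partial_1x(r,r')f(r)+\partial_2x(r,r')f(r')=s(x(r,r')).
\end{equation}
By the second equation, the bracket of $f$ with any vector field from $\fg$ preserves $x$, so it is regular by Proposition \ref{plane}(iv).
If $f$ had a pole along a divisor, then its bracket with a transversal field from $\fg$ would have one too.
Thus $f$ is regular on $Y$, and $r=p$ may be substituted in (\ref{f}):
\begin{equation*}
\partial_1x(p,r')f(p)=s(x(p,r')).
\end{equation*}
This condition determines $f(p)$ and is invariant under $H_p$.
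So $f(p)$ is fixed by $H_p$, and extends to an element of $\fs$ which induces $s$.
Finally, (\ref{Ms}) gives $w=-s(v)$.
\end{proof}
Fix $(p,q)\in\Omega$.
The subalgebra $\fp=\fp_{pq}$ is the Lie algebra of the connected algebraic group $P$ generated by $H_q$ and the identity component of $N_G(H_p)$.
Call the orbit $\ell=Pp$ a {\it line}.
It contains $Sp$, so it is stable under $S$.
\begin{lemma}\label{lines}
The line $\ell$ contains $q$, and also every $r$ such that $(p,r)\in\Omega$ and $x'(p,r)=x'(p,q)$.
For all $(r,r')\in\Omega\cap(\ell\times\ell)$, one has $x'(r,r')=x'(p,q)$ and $\fp_{rr'}=\fp$.
\end{lemma}
\begin{proof}
As $x$ is symmetric, some $\sigma\in G$ exchanges $p$ and $q$, and $\sigma^2=1$ by freeness.
It satisfies $\kappa_{pq}\circ\mathrm{Ad}\,\sigma=\kappa_{qp}=-\kappa_{pq}$, so its centraliser in $\fg$ lies in $\ker\kappa_{pq}\subset\fp$.
A semisimple element of a connected group lies in a torus.
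A torus containing $\sigma$ has its Lie algebra in that centraliser, so $\sigma\in P$ and $q\in\ell$.

If $x'(p,r)=x'(p,q)$, then $x(p,r)=x(p,sq)$ for some $s\in S$, and so $r\in H_psq\subset\ell$.
Lastly, $T_p\ell=\fh_qp+\fs(p)$ and $T_q\ell=\fh_pq+\fs(q)$.
The orbit of $(p,q)$ under $P\times S\times S$ is therefore dense in $\ell\times\ell$.
The last two assertions hold on this orbit, and extend by continuity.
\end{proof}
\begin{lemma}\label{algebra}
Let $E=\fg/\fp$.
The images of $\fh_p$ and of $\fp$ in $\End\,E$ coincide.
They form an associative algebra $L$ which contains the identity, and $\dim L\le\dim E=m$.
\end{lemma}
\begin{proof}
In this proof $p,q,r$ denote any points of $\ell$ whose pairs lie in $\Omega$.
Let $v'$ be the value of $x'$ on these pairs.
The map $\kappa_{pq}$ induces an isomorphism $E\to T_{v'}X'$; let $\delta(p,q)$ be its inverse.
It is invariant under $S\times S$, and $\delta(gp,gq)=g\,\delta(p,q)$ for $g\in P$.

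Given $u\in T_{v'}X'$, keep $p$ fixed, and move $q$ and $r$ by elements of $\fg$ that represent $\delta(q,p)u$ and $\delta(r,p)u$.
Both $x'(p,q)$ and $x'(p,r)$ then have velocity $u$.
The motion is thus tangent to the smooth locus of triples with $x'(p,q)=x'(p,r)$.
On that locus $x'(q,r)$ takes the same value, by Lemma \ref{lines}, so it also has velocity $u$.
This means that
\begin{equation}\label{cocycle}
\delta(q,r)=\delta(q,p)-\delta(r,p).
\end{equation}

Let $L_p$ be the image of $\fh_p$ in $\End\,E$.
The differential of $\delta(\cdot,p)$ on $T_q\ell=\fh_pq+\fs(q)$ has image $L_p\,\delta(q,p)$.
By (\ref{cocycle}) this image does not depend on $p$, so it is stable under $H_q$.
Hence $L_qL_p\subset L_p$.
Writing $q=gp$ with $g\in P$, and letting $g$ tend to $1$, gives $L_pL_p\subset L_p$.

Since $H_p$ is connected, $h-1\in L_p$ for all $h\in H_p$.
The set $SH_pq$ is dense in $\ell$, so $(hq,q)\in\Omega$ for general $h$.
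Then $(h-1)\delta(q,p)=\delta(hq,q)$ by (\ref{cocycle}), so $h-1$ is invertible.
By the Cayley-Hamilton theorem, $1\in L_p$.
It follows that $L_q\subset L_p$, and by symmetry the two are equal.

The elements of $\fc_{pq}$ move $(p,q)$ along an orbit of $S\times S$.
They therefore annihilate $\delta(p,q)$, and act as zero on $E$.
So the image of $\fp$ is $L=L_p$.
The differences
\begin{equation}\label{diff}
c_{pq}(s)-c_{pr}(s)\in\fh_p
\end{equation}
also act as zero on $E$.
If (\ref{diff}) vanishes, then one element of $\fg$ moves both $q$ and $r$ by $-s$, and the invariance of $x(q,r)$ gives $2s=0$.
So $\dim L\le n-d=m$.
\end{proof}

\section{Classification}\label{CLASS}
The identity element of $L$ provides a dilation, and this is used to map $Y$ to an affine plane.
\begin{thm}\label{quotient}
Every $(2,1,0)$-consistent pair-triple equation, with any number of components, has the scalar equation (\ref{skp}) as a quotient.
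\end{thm}
\begin{proof}
Fix $p$, and write $\fp_r=\fp_{pr}$ and $E_r=\fg/\fp_r$.
By Lemma \ref{algebra}, some $D\in\fh_p$ acts as the identity on one of the spaces $E_r$.
Replace $D$ by its semisimple part.
Its eigenvalues on $E_r$ lie in a finite set and depend continuously on $r$, so it acts as the identity on every $E_r$.
Therefore every $\fp_r$ contains all eigenspaces $\fg_\lambda$ of $\mathrm{ad}\,D$ with $\lambda\ne1$.

Let $U$ be the unipotent radical of $G$, with Lie algebra $\fu$.
In $\fg/\fu$, the sum of the eigenspaces with $\mathrm{Re}\,\lambda\le0$ contains a Borel subalgebra.
So there are only finitely many possibilities for the image of $\fp_r$, and one of them occurs for general $r$.
But $\fp_r+\fp_{r'}=\fg$ for general $r,r'$, by Proposition \ref{plane}(iii).
Hence
\begin{equation}\label{pu}
\fp_r+\fu=\fg\qquad\textrm{for general }r.
\end{equation}
For such $r$, consider the following quotient of $E_r$:
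\begin{equation*}
\bar E_r=\fg/(\fp_r+[\fu,\fu])=\fu/(\fu\cap\fp_r+[\fu,\fu]).
\end{equation*}
It has three relevant properties.

First, $\bar E_r\ne0$, because a proper subalgebra of a nilpotent Lie algebra does not map onto its abelianisation.

Second, $G=UP_r$ by (\ref{pu}), where $P_r$ is the group of $\fp_r$.
So the coset space $G/P_r[U,U]$ is the vector space $\bar E_r$, on which $U$ acts by translations and $P_r$ acts linearly.
The linear part of this affine action is a quotient of the semisimple $G$-module $\fu/[\fu,\fu]$.

Third, the kernel of $E_r\to\bar E_r$ lies in every maximal $\fp_r$-submodule of $E_r$.
Indeed, $\fu=\fu\cap\fp_r+\fu\cap\fg_1$ and $[\fg_1,\fg_1]\subset\fg_2\subset\fp_r$, so the kernel lies in $(\fu\cap\fp_r)E_r$.
The ideal $\fu\cap\fp_r$ of $\fp_r$ acts by nilpotent maps, so it annihilates every simple quotient.

The modules $\bar E_r$ fall into finitely many isomorphism classes, one of which occurs for a Zariski-dense set of $r$.
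Choose $r,r'$ in this set with $\fp_r+\fp_{r'}=\fg$, and write $E=E_r$ and $\bar E=\bar E_r\cong\bar E_{r'}$.
The two affine actions give a $G$-equivariant submersion
\begin{equation}\label{phi}
\phi:Y\to\bar E^2,\qquad \phi(p)=0.
\end{equation}
Let $L\subset\End\,E$ be the algebra of Lemma \ref{algebra}, and $A$ its image in $\End\,\bar E$.
Then $A$ is semisimple, and the linear part of the action of $G$ on $\bar E^2$ is by units of $A$.

For general $q,q'$ one has $T_pY=\fh_qp+\fh_{q'}p$.
As $H_q$ fixes $\phi(q)$, it follows that $\bar E^2=A\phi(q)+A\phi(q')$.
Comparing multiplicities of simple modules, $\bar E$ is a quotient of the module $A$, so it is cyclic.
By the third property, $E$ is a cyclic $L$-module.
Since $\dim L\le\dim E$, there are isomorphisms of left modules
\begin{equation}\label{EL}
E\cong L,\qquad \bar E\cong L/\mathrm{rad}\,L= A.
\end{equation}

The slope of $\phi(q)-\phi(q')\in A^2$ is now defined, and is $G$-invariant.
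It therefore equals $f(x(q,q'))$ for a dominant rational map $f:X\dashrightarrow A$.
This map takes $R$ onto a dense subset of $R_A$, so $R_A$ inherits the 48 symmetries.
By Lemma \ref{RA}, $A$ is commutative, and hence a product of copies of $\C$.
Any component of $f$ is the required map.
\end{proof}
\begin{thm}\label{main}
For a gauge-free $n$-component pair-triple equation $R$, the following are equivalent:
(a) $R$ is $(2,1,0)$-consistent;
(b) $R$ is fully consistent;
(c) $R$ is equivalent to equation (\ref{skp}) with values in a commutative algebra $A$ of dimension $n$.

Every commutative algebra gives a gauge-free equation, and the equation determines the algebra up to isomorphism.
\end{thm}
\begin{proof}
By Lemma \ref{RA}, (c) implies (b), which includes (a).
Assume (a), and continue the previous proof with $d=0$.
By (\ref{EL}), $\dim L=n$, so $\fh_p\cong L$ and $D$ is central in $\fh_p$.
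Also $\fh_p=\fp_r\cap\fp_{r'}$, so $D$ acts as the identity on $\fg/\fh_p$.
Hence $\fg=\fh_p\oplus V$, where $V=\fg_1$ is an abelian ideal.

The subspaces $V\cap\fp_q$ are $\fh_p$-submodules of dimension $n$, and two general ones are complementary.
A general one is complementary to $V\cap\fp_r$, so it is isomorphic to $E$.
Thus $V\cong E^2\cong L^2$.

The ideal $V=[D,V]$ consists of nilpotent elements, so it is the Lie algebra of a normal vector subgroup of $G$.
This subgroup is transitive on $Y$.
Being commutative and faithful, it is simply transitive.
So $Y=L^2$, with $G$ generated by the translations and the left multiplications by units.
The invariants of a pair of points are the functions of its slope, and $R$ is equivalent to $R_L$.
By Lemma \ref{RA}, $L$ is commutative.

Conversely, let $A$ be commutative.
By Proposition \ref{plane}(iv) and a count of dimensions, the data of $R_A$ are $Y=A^2$ and $G=A^2\rtimes A^\times$.
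The stabiliser fixes no non-zero tangent vector, so $R_A$ is gauge-free by Lemma \ref{S}.
The algebra is recovered as the image of $\fh_p$ in $\End\,T_pY$.
\end{proof}
\begin{remark}
There are finitely many commutative algebras of each dimension $n\le6$, and infinitely many of each dimension $n\ge7$ \cite{Poonen}.
The same is therefore true of the consistent gauge-free equations.
\end{remark}
\begin{coro}\label{scalar}
For $n=1$, each of the two properties in Definition \ref{cons} by itself implies that the equation is equivalent to (\ref{skp}).
\end{coro}
\begin{proof}
A $(2,1,0)$-consistent equation has $d=0$ by Lemma \ref{S}, so Theorem \ref{main} applies.
Suppose instead that the equation is $(1,1,1)$-consistent, and take $X$ to be a smooth projective curve.
Two general pairs, numbered $2,3$, define through the equation an involution $\iota_{23}$ of $X$.
If pair $0$ is a general orbit of $\iota_{23}$, then pairs $0,3$ are general, and the consistency says that $\iota_{03}=\iota_{23}$.
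So pair $0$ is an orbit of $\iota_{03}$, and by symmetry so is pair $3$.
A curve with a two-parameter family of involutions is rational.
The equation thus says that the three pairs are orbits of one M\"obius involution, which is (\ref{skp}) by \cite[Proposition 4.1]{A1}.
\end{proof}
\begin{coro}\label{nogo}
Suppose that a pair-triple equation is invariant under an algebraic group acting transitively on $X$, and that the identity component of a stabiliser is irreducible on the tangent space.
If $n>1$, the equation is not $(2,1,0)$-consistent.
\end{coro}
\begin{proof}
Suppose that it is.
The proper subspace $\fs(v)\subset T_vX$ is invariant, so it is zero, and Theorem \ref{main} applies.
Through $\kappa_{pq}$, the space $T_vX$ is the regular module of a commutative algebra $L\subset\End\,T_vX$.
By Proposition \ref{plane}(iv), $L$ is determined by the equation, so it is normalised by the stabiliser.
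The identity component fixes the idempotents of $L$ and preserves its radical.
Irreducibility then forces $L=\C$.
\end{proof}
This applies to square matrices of size at least two with the group $x\mapsto axb+c$, and so, after complexification, to the quaternions.
It also applies to vectors with $n\ge3$ components and the group of Euclidean motions.

\section{The two-component systems}\label{TWO}
Gauge symmetry does occur when $n\ge2$.
Take variables $(x,w)\in\C^2$, and write $t_i=x_i+\bar x_i$.
Impose (\ref{skp}) on $x$, and on $w$ impose one of the equations
\begin{gather}
(t_2-t_3)^ew_1\bar w_1+(t_3-t_1)^ew_2\bar w_2+(t_1-t_2)^ew_3\bar w_3=0,\label{He}\\
(t_2-t_3)(w_1+\bar w_1)+(t_3-t_1)(w_2+\bar w_2)+(t_1-t_2)(w_3+\bar w_3)=0,\label{Hlin}
\end{gather}
where $e$ is an odd integer.
The resulting systems are pair-triple equations, with gauge fields $w\partial_w$ and $\partial_w$ respectively.
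They are built from the known relation between (\ref{skp}) and Hirota's bilinear equation \cite{Hirota,ABS}, as the next proof shows.
\begin{prop}\label{examples}
All of these systems are $(2,1,0)$-consistent.
System (\ref{Hlin}) is fully consistent, and system (\ref{He}) is fully consistent exactly when $e=1$.
\end{prop}
\begin{proof}
Let $x_{ab}$ be the slopes between points $(\xi_a,\eta_a)\in\C^2$, and put $\tau_{ab}=\xi_a-\xi_b$.
Any family of differences satisfies the Pl\"ucker relation
\begin{equation}\label{plucker}
\tau_{14}\tau_{23}+\tau_{24}\tau_{31}+\tau_{34}\tau_{12}=0.
\end{equation}
This applies also to $\tau_{ab}(z-x_{ab})$ for every $z$.
The coefficients of $z^2$ and $z$ show that the three terms of (\ref{plucker}) are proportional to $t_2-t_3$, $t_3-t_1$, $t_1-t_2$.
So for any vectors $\zeta_a\in\C^2$, the symmetric quantities
\begin{equation}\label{w}
w_{ab}=\det(\zeta_a,\zeta_b)/\tau_{ab}^e
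\end{equation}
satisfy (\ref{He}) on every quadruple.
Five points and five vectors realise general initial values, which gives the $(2,1,0)$-consistency.
Equation (\ref{Hlin}) inherits it, being the linearisation of the case $e=1$ about the solution $w=1$.

For $e=1$ the system says that the three points $(t_i,x_i\bar x_i,w_i\bar w_i)$ are collinear.
System (\ref{Hlin}) says the same of $(t_i,x_i\bar x_i,w_i+\bar w_i)$.
Both are therefore $(1,1,1)$-consistent.
For arbitrary $e$, put $b_{ij}=(t_i-t_j)^e$, where $t_0,\ldots,t_3$ are independent.
Eliminating $w_0\bar w_0$ and $w_1\bar w_1$ shows that the $(1,1,1)$-consistency requires $b_{01}b_{23}+b_{02}b_{31}+b_{03}b_{12}=0$.
This says that $\alpha^e+\beta^e=(\alpha+\beta)^e$ identically, so $e=1$.
\end{proof}
\begin{thm}\label{two}
A two-component $(2,1,0)$-consistent pair-triple equation is equivalent to (\ref{skp}) over $\C\times\C$, to (\ref{skp}) over $\C[\epsilon]/(\epsilon^2)$, to system (\ref{He}) for some odd $e$, or to system (\ref{Hlin}).
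Up to equivalence, exactly four two-component equations are fully consistent.
\end{thm}
\begin{proof}
If $d=0$, Theorem \ref{main} gives the first two cases.
Otherwise $d=m=1$.
Then (\ref{phi}) maps $Y$ to $\C^2$, and $G$ onto the group $\C^2\rtimes\C^\times$ of dilations and translations.
The kernel $\fn\subset\fg$ has dimension three, and $\fk_p=\fn\cap\fh_p$ has dimension one.
The space $\fc_{pq}$ normalises $\fh_p$ and $\fh_q$, so it fixes $\phi(p)$ and $\phi(q)$, and lies in $\fn$.
For general points,
\begin{equation}\label{n}
\fn=\fk_p\oplus\fk_q\oplus\fk_r=\fk_p\oplus\fc_{pq}\oplus\fk_q.
\end{equation}
Fix $s\ne0$ in $\fs$, and let $\lambda$ be the eigenvalue of $\mathrm{ad}\,c_{pq}(s)$ on $\fk_p$.
It does not depend on the points.
The element $\sigma$ of Lemma \ref{lines} negates $c_{pq}(s)$, so the eigenvalue on $\fk_q$ is $-\lambda$.

Suppose that $\lambda\ne0$.
Then $[\fk_p,\fk_q]\subset\fc_{pq}$.
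This bracket is not zero, since otherwise the ideal $[\fn,\fn]=\fk_p+\fk_q$ of $\fg$ would contain $\fk_r$.
So $\fn\cong\mathfrak{sl}_2$ is a direct summand of $\fg$, and $\fk_p$ is spanned by a nilpotent element.
Hence $G$ is the quotient of $SL_2\times(\C^2\rtimes T)$ by a finite central subgroup, where $T\cong\C^\times$ acts on $\C^2$ by a non-trivial character.
After replacing $T$ by a finite cover, the connected stabiliser is generated by a maximal unipotent subgroup of $SL_2$ and the graph of a homomorphism from $T$ to its normaliser.
Therefore
\begin{equation*}
Y=\big((\C^2\setminus\{0\})/\mu_\alpha\big)\times\C^2,
\end{equation*}
where $\mu_\alpha$ is the group of $\alpha$-th roots of unity for some $\alpha$, and $T$ acts by scalars on both factors.
In the notation of (\ref{w}), the invariants of two points are generated by the slope and one monomial $\det(\zeta_1,\zeta_2)^a/\tau_{12}^e$, where $a$ is a positive multiple of $\alpha$.
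The map $\gamma_{pq}$ then has degree $a^2/\alpha$, which forces $a=1$.
The symmetry of $x$ forces $e$ to be odd.
This is system (\ref{He}).

Suppose that $\lambda=0$.
Then $\fc_{pq}$ is central in $\fn$.
The difference (\ref{diff}) is non-zero for a general triple, by the argument given there, so it spans $\fk_p$.
Thus $\fn$ is abelian.
By (\ref{n}), it is generated from $\fk_p$ by the translations, which raise the eigenvalues of $D$ by one.
The eigenvalues on $\fn$ are therefore $(a,a+1,a+1)$ or $(a,a+1,a+2)$, with $a$ belonging to $\fk_p$.
The eigenvalue $0$ occurs on $\fn/\fk_p$, because $\fc_{pq}$ normalises $\fh_p$.

In the case $(-1,0,0)$, the group $H_p$ would fix $\fn/\fk_p\subset T_pY$, contrary to $d=1$.
In the case $(-2,-1,0)$, the last eigenvector would be central in $\fg$.
It would then be an element $s\ne0$ of $\fs$ that preserves $x$, whereas such an element changes $x$ at the rate $2s$.
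So the eigenvalues are $(-1,0,1)$.

Now $\fg_2=0$, so a complement $V$ of $\fn\cap\fg_1$ in $\fg_1$ is abelian, and $\fg=\fn\rtimes(V\rtimes\C D)$.
The two raising steps in $\fn$ are given by non-zero linear forms on $V$, which are proportional because $V$ is abelian.
This determines the pair $(\fg,\fh_p)$.
The centre of $G$ is finite, so it lies in every maximal torus.
The maximal tori have dimension one, so $H_p$ contains one of them, and the centre is trivial by faithfulness.
Thus $(G,H_p)$ is determined, and there is at most one equation with $\lambda=0$.

The group $S$ is $\C^\times$ for (\ref{He}) and $\C$ for (\ref{Hlin}).
So (\ref{Hlin}) is not among the previous cases, and it is the equation with $\lambda=0$.
The final count follows from Proposition \ref{examples}, the four equations being distinguished by $S$ and by Theorem \ref{main}.
\end{proof}
\begin{remark}
In general, neither hypothesis of Atkinson's theorem implies the other.
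Proposition \ref{examples} shows this in one direction, and also shows that Theorem \ref{main} needs the equation to be gauge-free.
For the other direction, take $X=\C^n$ with $n\ge3$, and require the three points $(x_i+\bar x_i,\,x_i\cdot\bar x_i)\in\C^{n+1}$ to be collinear.
That is, the spheres having the three pairs as diameters belong to a pencil.
The closure of the set where the spheres are distinct is a pair-triple equation, since $\bar x_3$ is the antipode of $x_3$ on the member of the pencil through $x_3$.
It is $(1,1,1)$-consistent by its form, and it is not $(2,1,0)$-consistent by Corollary \ref{nogo}.
\end{remark}
\begin{remark}
The bound $d\le n-1$ of Lemma \ref{S} is attained for every $n$, by coupling $n-1$ copies of (\ref{He}) with $e=1$ to a single copy of (\ref{skp}).
For $n\ge3$, Theorem \ref{quotient} shows that every consistent equation with gauge symmetry is an extension of (\ref{skp}), but the list of these extensions remains to be found.
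So does the multi-component classification for $k=0$ under the weaker tetrahedral symmetry, which would include (\ref{nc}) for non-commutative algebras.
\end{remark}

\end{document}
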